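# Classification of the hard edge limits of non-intersecting squared Bessel paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-intersecting squared Bessel paths of any parameter $\alpha>-1$ with arbitrary starting and ending points, and we determine the form of every scaling limit of their multi-time kernel at the hard edge. A limit is the extended Bessel kernel, a hard edge Pearcey kernel deformed by one Laguerre–Pólya function, or a hard edge tacnode kernel deformed by two such functions. Deformations require endpoints close to the hard edge. Without them, only the Bessel kernel, the Pearcey kernel and a one-parameter Painlevé family remain, up to symmetries. In particular, no choice of endpoints produces a critical point of higher order. The proof combines total positivity with a comparison of the parameters $\alpha$ and $\alpha+1$.

## 1 Introduction

Three local processes have been found where a large system of non-intersecting squared Bessel paths meets the hard edge $x=0$. While the paths are pressed against the edge, one sees the extended Bessel kernel [KMW1, Wu]. At the moment when they arrive or leave, one sees the hard edge Pearcey process. Its single-time kernel is due to Desrosiers and Forrester [DF] and to Kuijlaars, Martínez-Finkelshtein and Wielonsky [KMW2], and its multi-time kernel to Delvaux and Vető [DV]. Finite rank perturbations appear in [DF] and in recent work of Kuan [Ku].

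If the paths only touch the edge, one sees the hard edge tacnode process. Delvaux [D] described it at a single time by a Riemann–Hilbert problem related to Painlevé II. Multi-time kernels were obtained in [DV] for integer $\alpha$, and in [FV, LW] for Brownian paths with a wall.

In each of these works all starting points or all ending points coincide, and the limit is computed from a formula for finitely many paths. They leave open whether the list is complete. General endpoints offer arbitrarily many parameters to tune, and in unitary matrix ensembles such tuning creates infinite hierarchies of critical kernels. At the soft edge, Huang [H] proved Airy universality for regular endpoints, and Aggarwal and Huang [AH] characterized the Airy line ensemble under a hypothesis on its shape. Dimitrov [Di] constructed deformations with infinitely many wanderers and asked for their characterization.

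Theorem 2.4, our main result, shows that the list at the hard edge is complete up to deformations of an explicit form. Nothing is assumed about the endpoints, the limit shape or the rate of magnification. Corollary 2.7 gives a simple condition which excludes the deformations.

The proof has three stages. First, the difference between the kernel with parameter $\alpha+1$ and a time derivative of the kernel with parameter $\alpha$ is written in two ways, as a positive sum over the starting points and as a positive sum over the ending points. Total positivity orders all the terms, so the two sums can only agree in the limit if they have rank one. Second, there are two such differences, one for each time variable, and the three families correspond to the number of those which survive. Third, Laplace transforms are identified by the theorems of Löwner, Pólya–Schur and Schoenberg.

Some ingredients have precedents. Derivatives of rank one were observed for the special kernels in [DV], and the shift $\alpha\to\alpha+1$ is used as a Schlesinger transformation in [LW]. Kernels built from entire functions occur in [KT]. Our first two families parallel the two cases in Newman's theorem on Fourier transforms with real zeros [N]. The factorization (6.9) is of the type found for bell-shaped functions by Kwaśnicki and Simon [KS].

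We now define the model. Let $\varphi_\alpha(z)=\sum_{k\ge0}z^k/(k!\,\Gamma(k+\alpha+1))$. The squared Bessel process, run at half speed, has the transition density
$$p_t(x,y)=t^{-\alpha-1}e^{-(x+y)/t}\varphi_\alpha(xy/t^2)\tag{1.1}$$
with respect to $y^\alpha dy$. Take $n$ non-intersecting paths from $a_1\le\dots\le a_n$ at time $-S$ to $b_1\le\dots\le b_n$ at time $T$. They are determinantal with kernel $\mathcal K-p_{t-s}(x,y)1_{t>s}$, where
$$\mathcal K(s,x;t,y)=\sum_{i,j}p_{T-s}(x,b_j)(A^{-1})_{ji}\,p_{t+S}(a_i,y),\qquad A_{ij}=p_{S+T}(a_i,b_j).\tag{1.2}$$
Coinciding endpoints are understood as confluent limits.

Section 2 states the results. Section 3 contains the identities for finitely many paths, and Section 4 passes to the limit. The Pearcey and tacnode cases are treated in Sections 5 and 6. Section 7 concerns wanderers and the Riemann–Hilbert problem. The appendix lists the classical theorems we use and proves two auxiliary lemmas.

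## 2 Main results

### 2.1 Hard edge limits

**Definition 2.1.** A *hard edge limit* is a locally uniform limit on $(\mathbb R\times[0,\infty))^2$ of kernels (1.2) along a sequence of systems with $S,T\to\infty$. The number of paths and the endpoints may vary arbitrarily. We put
$$\mathfrak a=\liminf a_1/S^2,\qquad \mathfrak b=\liminf b_1/T^2 .$$

The process is invariant under a common dilation of time and space. The definition therefore covers every magnification at the hard edge which sends both ends of the time interval to infinity. A limit $\mathcal K$ is determined by its *boundary kernel* $K(s,t)=\Gamma(\alpha+1)^2\mathcal K(s,0;t,0)$.

**Lemma 2.2.** *A hard edge limit is smooth, it is entire in $x$ and $y$, and*
$$\mathcal K(s,x;t,y)=\varphi_\alpha(-x\partial_s)\,\varphi_\alpha(y\partial_t)K(s,t).$$

In integral formulas this multiplies $e^{\lambda s}$ by $\varphi_\alpha(-\lambda x)$ and $e^{-\lambda t}$ by $\varphi_\alpha(-\lambda y)$. *Time reversal* replaces $K(s,t)$ by $K(-t,-s)$.

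### 2.2 The three families

The Laguerre–Pólya class $\mathcal{LP}$ consists of the functions
$$C\lambda^ke^{-\gamma\lambda^2+\beta\lambda}\prod_i(1-\lambda/\lambda_i)e^{\lambda/\lambda_i}$$
with real parameters, $C\ne0$, $\gamma\ge0$ and $\sum\lambda_i^{-2}<\infty$. We call $e^{-\gamma\lambda^2}$ the Gaussian factor. Let $\mathcal{LP}_-$ be the subclass of functions which are positive on $(0,\infty)$.

**Definition 2.3.** An *orthogonal pair* for a weight $w$ on $(0,\infty)$ consists of functions $P_j,Q_j$, $j=0,1$, with the following properties. The $P_j\in\mathcal{LP}$ have no Gaussian factor and have infinitely many zeros, all positive. The $Q_j$ are analytic in $\mathbb C\setminus[0,\infty)$ with continuous boundary values on $(0,\infty)$. For some $\gamma_j\ge0$,
$$P_j(\lambda)Q_j(\lambda)=\gamma_j+\int_0^\infty\frac{\ell^jP_j(\ell)^2w(\ell)}{\ell-\lambda}\,d\ell,\qquad P_0Q_1-\lambda P_1Q_0=1 .$$

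The first right-hand side must vanish at the zeros of $P_j$, which is an orthogonality condition.

**Theorem 2.4 (Classification).** *Let $\alpha>-1$. The boundary kernel of every hard edge limit has one of the following forms.*

**(B)** *For some $\mu\in[0,\infty)$,*
$$K(s,t)=\int_0^\mu\lambda^\alpha e^{\lambda(s-t)}\,d\lambda .$$

**(P)** *For some $V\in\mathcal{LP}_-$, possibly after time reversal,*
$$K(s,t)=\int_0^\infty f(s+r)g(t+r)\,dr,$$
*where $g(t)=\int_0^\infty e^{-\lambda t}\lambda^\alpha V(\lambda)\,d\lambda$ and $\int_{\mathbb R}e^{-\lambda s}f(s)\,ds=1/V(\lambda)$ for $\lambda>0$.*

**(T)** *For some $U,V\in\mathcal{LP}_-$ and an orthogonal pair for $w=\lambda^\alpha UV$,*
$$K(s,t)=\int_0^\infty\big(f_1(s+r)g_0(t+r)-f_0(s+r)g_1(t+r)\big)\,dr .$$
*Here, if $V$ and $U$ vanish to orders $k$ and $l$ at the origin,*
$$\partial_s^kf_j(s)=\frac1{2\pi i}\int e^{\lambda s}\frac{\lambda^kQ_j(\lambda)}{V(\lambda)}\,d\lambda,\qquad(-\partial_t)^lg_j(t)=\frac1{2\pi i}\int e^{-\lambda t}\frac{\lambda^lQ_j(\lambda)}{U(\lambda)}\,d\lambda$$
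*along $\operatorname{Re}\lambda=-\varepsilon$ for small $\varepsilon>0$. The functions $f_j$ and $g_j$ vanish at $-\infty$ and at $+\infty$ respectively.*

Case (B) is the extended Bessel kernel. Case (P) with $V=e^{-\lambda^2/2}$ is the hard edge Pearcey kernel of [DV], and polynomial factors in $V$ give the perturbations of [DF, Ku].

### 2.3 Limits without wanderers

The zeros of $U$ and $V$ play the role of wanderers. They can only occur if some endpoints are close to the hard edge.

**Theorem 2.5.** *In case (P) as displayed, and in case (T), all zeros of $V$ lie in $(-\infty,-\mathfrak b]$. In case (T), all zeros of $U$ lie in $(-\infty,-\mathfrak a]$.*

The substitution $(P_j,Q_j,U,V)\to(e^{\beta\lambda}P_j,e^{-\beta\lambda}Q_j,e^{-\beta\lambda}U,e^{-\beta\lambda}V)$ does not change (T). We use it as a normalization.

**Theorem 2.6.** *In case (T), $U$ and $V$ have no Gaussian factor. Suppose that they have finitely many zeros, and normalize so that $UV$ is a polynomial. Then*
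$$M=\begin{pmatrix}P_0&Q_0\\ \lambda P_1&Q_1\end{pmatrix}\quad\text{satisfies}\quad M_+=M_-\begin{pmatrix}1&2\pi i\,w\\0&1\end{pmatrix}\ \text{ on }(0,\infty).$$
*Put $x=-\lambda$ and $\sigma_3=\operatorname{diag}(1,-1)$. There are $c>0$ and $\sigma\in\mathbb R$ such that*
$$x^{\sigma_3/4}\,M\,(x^\alpha UV)^{\sigma_3/2}\exp\big((\tfrac23cx^{3/2}+\sigma x^{1/2})\sigma_3\big)=O(1)\tag{2.1}$$
*as $x\to\infty$ in closed subsectors of $|\arg x|<\pi$. The kernel is determined by $\alpha,U,V,c$ and $\sigma$.*

For $U=V=1$ this is the Painlevé XXXIV model problem of [IKO], in the version for a soft edge meeting a hard edge. That version belongs to the Hastings–McLeod solution of Painlevé II with parameter $\alpha+\frac12$, see [CK].

**Corollary 2.7 (Trichotomy).** *Let $\mathfrak a=\mathfrak b=\infty$. Up to a time shift, a dilation and time reversal, a non-zero hard edge limit is the extended Bessel kernel, the hard edge Pearcey kernel, or the kernel*
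$$K(s,t)=\frac1{(2\pi i)^2}\iint e^{\lambda s-\mu t}\,\frac{Q_1(\lambda)Q_0(\mu)-Q_0(\lambda)Q_1(\mu)}{\mu-\lambda}\,d\lambda\,d\mu$$
*with $U=V=1$, $c=1$ and some $\sigma\in\mathbb R$. The contours are vertical lines in the left half-plane.*

For example, let $n$ paths on $[0,1]$ have all their endpoints above $\varepsilon n$. Magnify a time window of length $\tau_n\to0$ around a fixed interior time. Then the corollary applies whenever $n\tau_n\to\infty$. The tacnode scaling of [D, DV] has $\tau_n=n^{-1/3}$. Its limit is invariant under time reversal and is not stationary, which leaves only the third alternative.

**Remark 2.8.** These results restrict what can occur. We do not prove that every set of data in (P) and (T) is attained, and we do not express $\sigma$ through the temperature parameter of [DV]. If $UV$ has infinitely many zeros, we do not count the orthogonal pairs.

## 3 Identities for finitely many paths

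### 3.1 Total positivity

By continuity we may assume that the endpoints are distinct and positive. Put $\delta=1/S+1/T$. From now on $a_i$ and $b_j$ stand for $a_iT/(S(S+T))$ and $b_jS/(T(S+T))$, so that $\mathfrak a=\liminf\delta a_1$ and $\mathfrak b=\liminf\delta b_1$. With $\Phi_{ij}=\varphi_\alpha(a_ib_j)$, define for $\xi,\eta>0$
$$\mathsf k(\xi,\eta)=\sum_{i,j}e^{-b_j\xi}\Phi^{-1}_{ji}e^{-a_i\eta},\qquad\kappa(\xi,\eta)=\frac{\Gamma(\alpha+1)}{(1-\xi\eta)^{\alpha+1}}-\mathsf k(\xi,\eta)\quad(\xi\eta<1).$$
Inserting (1.1) in (1.2) gives
$$\Gamma(\alpha+1)^2\mathcal K(s,0;t,0)=\Big(\frac{\delta}{(1-s/T)(1+t/S)}\Big)^{\alpha+1}\mathsf k\Big(1+\frac{\delta s}{1-s/T},\,1-\frac{\delta t}{1+t/S}\Big).$$
Hence $\delta^{\alpha+1}\mathsf k(1+\delta s,1-\delta t)\to K(s,t)$ locally uniformly. We also need
$$F(\xi,b)=e^{-b\xi}-\sum_{i,j}e^{-b_j\xi}\Phi^{-1}_{ji}\varphi_\alpha(a_ib),$$
$$L_i(\xi)=(-1)^{i-1}\sum_je^{-b_j\xi}\Phi_{ji}^{-1},\qquad R_j(\xi)=(-1)^j\partial_bF(\xi,b_j).$$
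A superscript $+$ means that $\alpha$ is replaced by $\alpha+1$, with the same endpoints. A star means that $(\xi,a)$ and $(\eta,b)$ are exchanged. Every statement below has a starred version, which in the limit is its time reversal.

**Lemma 3.1.** *The functions of $\xi$ in the lists*
$$\mathsf k(\cdot,\eta)\ (\eta\text{ increasing}),\quad L_1,\dots,L_n,\ R_n,\dots,R_1,\quad F(\cdot,b)\ (0<b<b_1),\tag{3.1}$$
$$L_1,\dots,L_n,\ R_n,\dots,R_1,\quad\kappa(\cdot,\eta)\ (\eta\text{ increasing})\tag{3.2}$$
*are positive. Any $r$ functions from one list, in the given order, have a non-negative determinant at points $\xi_1<\dots<\xi_r$. It is positive if only the $L_i$ and $R_j$ are involved.*

*Proof.* For $k_1<\dots<k_q$ consider the functions of $b>0$
$$e^{-\xi_rb},\dots,e^{-\xi_1b},\ b^{k_1},\dots,b^{k_q}.\tag{3.3}$$
Their Wronskian is a positive multiple of the Wronskian of the functions $\prod_i(\partial_b+\xi_i)b^{k_j}$. Each $\partial_b+\xi_i$ acts on monomials by a bidiagonal matrix with non-negative entries, so this Wronskian is positive. Thus (3.3) is an extended Chebyshev system with positive determinants. By the Cauchy–Binet formula, the same holds if the monomials are replaced by functions $\varphi_\alpha(a_ib)$ with increasing $a_i$.

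Regard $R_j$ as the limit of $|F(\cdot,b)|/|b-b_j|$. Each function in the lists is then, up to sign, an entry of a Schur complement of $\Phi$. Let $l$ of the chosen functions depend on an $\eta$. The determinant equals $(-1)^{rl}\det E/\det\Phi$ for (3.1) and $\det E/\det\Phi$ for (3.2), where $E$ is the following matrix.

- Its rows are labelled by $\xi_r,\dots,\xi_1$, followed by those $a_i$ for which $L_i$ was not chosen.
- Its columns are labelled by the $\eta$'s in decreasing order, followed by the $b_j$ and the new points $b$ in increasing order.
- Its entries are $\varphi_\alpha(ab)$, $e^{-b\xi}$ and $e^{-a\eta}$. The $(\xi,\eta)$ entries are $0$ for (3.1) and $\Gamma(\alpha+1)(1-\xi\eta)^{-\alpha-1}$ for (3.2).

The signs in the definitions of $L_i$ and $R_j$ cancel those of the rearrangement.

For (3.1), expand $\varphi_\alpha$ in its power series. Cauchy–Binet writes $(-1)^{rl}\det E$ as a positive combination of products of two determinants of type (3.3).

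For (3.2), the entries are, up to positive row and column factors, transition weights from the points $(\xi,0)$ and $(0,a)$ in the time-space plane. They lead to the points $(1/\eta,0)$ and to the space-time harmonic functions $e^{-bt}\varphi_\alpha(bx)$. Apply the Chapman–Kolmogorov equation at a time between all $\xi$ and all $1/\eta$. After removing a common positive factor, both factors are systems of exponentials and functions $\varphi_\alpha$ as in the first paragraph. Hence $\det E>0$. ∎

Write $h_1\preceq h_2$ if $h_1(\xi')h_2(\xi)\le h_1(\xi)h_2(\xi')$ for $\xi<\xi'$. Both lists are increasing for this order.

For $h(\xi)=\sum_jz_je^{-b_j\xi}$ put $\check h(a)=\sum_jz_j\varphi_\alpha(ab_j)$. The first paragraph of the proof also gives the following count.

**(Z)** If $z\ne0$, then $h$ and $\check h$ together have at most $n-1$ positive zeros, those of $\check h$ being counted with multiplicity. If they have $n-1$, then the $z_j$ alternate in sign.

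### 3.2 Comparison of the parameters $\alpha$ and $\alpha+1$

The definitions, together with $\varphi_\alpha'=\varphi_{\alpha+1}$ and $(z\partial_z+\alpha+1)\varphi_{\alpha+1}=\varphi_\alpha$, give $\check h=(a\partial_a+\alpha+1)\check h^+$ and
$$h=\sum_i(-1)^{i-1}\check h(a_i)L_i,\qquad \xi h=\sum_j(-1)^{j-1}z_jR_j+\sum_i(-1)^ia_i\check h^+(a_i)L_i .\tag{3.4}$$

**Lemma 3.2.** *We have*
$$\eta\,\mathsf k^+-\partial_\xi\mathsf k=\sum_iL_i^+(\xi)R_i^*(\eta),\qquad\mathsf k^+-(\xi\partial_\xi+\alpha+1)\mathsf k=\sum_jb_jR_j^+(\xi)L_j^*(\eta).\tag{3.5}$$
*For $0<b<b_1$, the function $(\partial_\xi+b)F(\xi,b)$ is a non-negative combination of the $L_i$ and $L_i^+$.*

*Proof.* For $h=\eta\mathsf k^+-\partial_\xi\mathsf k$ we find $\check h^+(a_i)=-\partial_aF^*(\eta,a_i)$. Apply the first formula in (3.4) with $\alpha+1$. The second left-hand side in (3.5), as a function of $\eta$, has starred transform $-b_j\partial_bF^+(\xi,b_j)$ at $b_j$. Apply the starred form of (3.4).

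Next let $\Theta(a)$ be $\varphi_\alpha(ab)$ minus its interpolant at the $a_i$ from the span of the $\varphi_\alpha(ab_j)$. It is positive for $a<a_1$ and changes sign exactly at the $a_i$. For $h=\partial_\xi F+bF^+$ we have $\check h^+(a_i)=-\Theta'(a_i)$. For $h=F-F^+$ we have $\check h(a_i)=-a_i(\Theta^+)'(a_i)$. Both have sign $(-1)^{i-1}$, so (3.4) gives the last assertion. ∎

## 4 Passage to the limit

Put $\xi=1+\delta s$, $\eta=1-\delta t$, $D=-\partial_t$, and
$$\Pi_m(u)=\Gamma(\alpha+m+1)u^{-\alpha-m-1}=\int_0^\infty\lambda^{\alpha+m}e^{-\lambda u}d\lambda .$$
Let $K_m^n$ and $\kappa_m^n$ be $\delta^{\alpha+m+1}$ times $\mathsf k$ and $\kappa$ for the parameter $\alpha+m$. The rescaled left-hand sides of (3.5) are $Y^n_m$ and $Y_m^n+\delta Z_m^n$, where
$$Y_m^n=(1-\delta t)K^n_{m+1}-\partial_sK_m^n,\qquad Z_m^n=tK_{m+1}^n-(s\partial_s+\alpha+m+1)K_m^n .$$
We write $f\otimes g$ for $f(s)g(t)$. For functions of $t$, the order $\preceq$ refers to the variable $-t$. Derivatives of limits are distributional until smoothness is shown.

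**Proposition 4.1.** *Along a subsequence, all $K_m^n$ converge locally uniformly to limits $K_m\ge0$, with $K_0=K$. For $s<t$ we have $\kappa_m:=\Pi_m(t-s)-K_m\ge0$. Each of*
$$Y_m=K_{m+1}-\partial_sK_m,\qquad Y_m^*=K_{m+1}-DK_m$$
*is either zero or a positive multiple of $f_{m+1}\otimes g_m$, respectively of $f_m\otimes g_{m+1}$. Whenever they occur, $f_m$ and $g_m$ are the pointwise limits of the suitably normalized functions $L_n$ and $L_n^*$ with parameter $\alpha+m$. They are locally bounded, and $\{f_m>0\}$ is $\mathbb R$ or a left half-line.*

*Proof.* Suppose that $K_m^n$ is locally bounded, uniformly in $n$. Then $\kappa_m^n(s,t)\asymp1$ locally when $t-s\in[\varepsilon,2\varepsilon]$ and $\varepsilon$ is small. Let $h$ be one of $\mathsf k(\cdot,\eta)$, $L_i$, $R_j$ with parameter $\alpha+m$. Since $h\preceq\kappa_m^n(\cdot,t)$, we get
$$h(s')\le Ch(s)\quad\text{for }s<s'\text{ in a compact set}.\tag{4.1}$$

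For $t\ge s+1$, the kernel $K_{m+1}^n$ is locally bounded because $\kappa^n_{m+1}\ge0$. So the integral of $Y_m^n\ge0$ over a compact $s$-interval is bounded if $t$ lies far enough to the right. By (3.5) and the starred form of (4.1), it is bounded locally uniformly for all $t$. Hence $K^n_{m+1}(\cdot,t)$ is bounded in $L^1_{\rm loc}$.

As $\varepsilon\Pi_{m+1}(\varepsilon)\to\infty$, for small $\varepsilon$ each interval $[t-3\varepsilon,t-2\varepsilon]$ contains a point $s$ with $\kappa_{m+1}^n(s,t)\gtrsim1$. Thus every $s'$ has a point $s\in[s'-2\varepsilon,s'-\varepsilon]$ with $K^n_{m+1}(s',\cdot)\le CK^n_{m+1}(s,\cdot)$. Finitely many such steps lead into the region $t\ge s+1$, so $K_{m+1}^n$ is locally bounded. By induction this holds for all $m$.

Now (4.1) for $m+1$ shows that $Y_m^n$ is locally bounded. With the starred statement, the $K_m^n$ are uniformly locally Lipschitz and the $Z_m^n$ are locally bounded. Pass to a convergent subsequence.

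If $Y_m^n\to0$ pointwise, then $Y_m=0$. Otherwise we may assume that $Y_m^n(s_0,t_0)$ has a positive limit. Normalize $L_n^+(s_0)=L_n^*(t_0)=1$. By (3.5) and Lemma 3.1,
$$Y_m^n(\cdot,t)\preceq L_n^+\preceq(Y_m^n+\delta Z_m^n)(\cdot,t),\qquad(Y_m^n+\delta Z_m^n)(s,\cdot)\preceq L_n^*\preceq Y_m^n(s,\cdot).\tag{4.2}$$
These inequalities and (4.1) bound $L_n^+$ and $L_n^*$ locally. Since $\delta Z^n_m\to0$, they also give
$$Y_m^n(s,t)=Y_m^n(s_0,t_0)L_n^+(s)L_n^*(t)+o(1).$$
Locally $L_n^+/\kappa^n_{m+1}(\cdot,t)$ is monotone, and similarly for $L_n^*$. Helly's theorem gives pointwise convergence along a subsequence. The last assertion follows from (4.1). ∎

Lemma 3.1 passes to the limit. In particular $K_m(\cdot,t)\preceq f_m\preceq\kappa_m(\cdot,t')$. We will also use
$$(\partial_s+\partial_t)K_m=Y_m^*-Y_m,\qquad\partial_s\kappa_m=\kappa_{m+1}+Y_m,\qquad D\kappa_m=\kappa_{m+1}+Y_m^*.\tag{4.3}$$
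The last two identities give, for $s<t$,
$$\int_{-\infty}^sY_m(r,t)\,dr\le\kappa_m(s,t),\qquad\int_t^\infty Y^*_m(s,r)\,dr\le\kappa_m(s,t).\tag{4.4}$$
The limits of $Z_m^n$ and of its starred version are
$$Z_m=tK_{m+1}-(s\partial_s+\alpha+m+1)K_m,\qquad Z_m^*=-sK_{m+1}-(t\partial_t+\alpha+m+1)K_m .$$
For $s<t$ we also have $Z_m=(s\partial_s+\alpha+m+1)\kappa_m-t\kappa_{m+1}$.

**Lemma 4.2.** *(a) Let $Y_m\neq0$. Where the denominators are positive, $Z_m/f_{m+1}$ is non-decreasing in $s$ and $Z_m/g_m$ is non-decreasing in $t$. If $f_{m+1}>0$ everywhere, then $s\,\partial_sK_m(s,t)\le Cf_{m+1}(s)$ for fixed $t$ and large $s$.*

*(b) Let $f_m,f_{m+1},g_{m+1}$ be defined, and let $y=0$ or $0<y<\mathfrak b$. The increment of $Z_m^*(s,\cdot)/g_{m+1}$ between two fixed points where $g_{m+1}>0$ is*
$$O\Big(e^{-ys}+\int_{s_0}^se^{-y(s-r)}(f_m+f_{m+1})(r)\,dr\Big),\qquad s\to\infty,$$
*where $s_0$ is any point at which $f_m$ and $f_{m+1}$ are positive.*

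*Proof.* The monotonicity in (a) follows from (4.2). It gives $Z_m\ge-Cf_{m+1}$ for large $s$. Also $K_{m+1}\le Cf_{m+1}$ there, which proves the bound.

For (b), divide the difference of the starred identities (3.5) by $L_n^{*+}(\eta)$ and take the increment in $\eta$. By Lemma 3.1 all terms have the same sign. So, up to sign, the increment is a non-negative combination of the $L_i$ and $R_j$. It is bounded at $s_0$, and it is $\preceq F:=F(\cdot,b)$, where we choose $b<b_1$ with $\delta b\to y$.

By Lemma 3.2, $H=\partial_sF+\delta bF$ is a non-negative combination of the $L_i$ and $L_i^+$. Integration over $[s_0-1,s_0]$ gives a point $r$ in this interval with $H(r)\le CF(s_0)$. Normalize $L_n$ and $L_n^+$ at $s_0$. Lemma 3.1 and (4.1) then give $H\le CF(s_0)(L_n+L_n^+)$ on $[s_0,\infty)$. Solve for $F$ and pass to the limit. ∎

**Lemma 4.3.** *Suppose that $K_m(s_0-r,t_0-r)\ge c>0$ for all large $r$. Then each $g_j$ with $j\ge m$ which is defined has the form $\int e^{-\lambda t}\nu_j(d\lambda)$, with a positive measure $\nu_j$ on $(0,\infty)$.*

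*Proof.* Choose $R$ with $t_0-s_0+R>0$ and $\Pi_m(t_0-s_0+R)\le c/2$. At the points of the ray we have $K_m(s-R,t)\le K_m(s,t)/2$. Since $K_m(\cdot,t)\preceq\kappa_m(\cdot,t')$, the function $\kappa_m(s,t')$ decays exponentially as $s\to-\infty$. So does $\kappa_j$ for $j>m$, because $\kappa_{j+1}(s,t)\le\kappa_j(s+1,t)$ by (4.3).

Hence $K_j(s,t)=\Pi_j(t-s)+O(e^{\varepsilon s})$. Expanding $\Pi_j$, we see that the span of $K_j(-iR,\cdot)$, $i=1,\dots,q$, converges as $R\to\infty$ to the polynomials of degree less than $q$. By Lemma 3.1, the $q$th divided differences of $g_j$ have a constant sign, for every $q$. Moreover $\liminf_{t\to\infty}g_j(t)=0$ by (4.4). So $g_j$ is completely monotone on $\mathbb R$ and vanishes at infinity. ∎

**Lemma 4.4.** *If $K_m$ depends only on $t-s$, then it has the form (B) with parameter $\alpha+m$.*

*Proof.* By Lemma 3.1, $K_m$ and $\kappa_m$ have positive semidefinite Hankel matrices. Hence $K_m=\int e^{\lambda(s-t)}\nu(d\lambda)$ and $\kappa_m=\int e^{\lambda(s-t)}\nu'(d\lambda)$, with positive measures whose sum is $\lambda^{\alpha+m}d\lambda$. Here $\nu'\neq0$, since $K_m$ is locally bounded. Let $t\to-\infty$ and $t'\to\infty$ in $K_m(\cdot,t)\preceq\kappa_m(\cdot,t')$. This shows that the support of $\nu$ lies to the left of that of $\nu'$. ∎

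In particular, $Y_0=Y_0^*=0$ leads to case (B).

## 5 The Pearcey case

**Proposition 5.1.** *If $Y_0^*=0$ and $Y_0=f\otimes g\ne0$, then $K$ has the form (P) as displayed. Moreover $Y_m^*=0$ and $Y_m=f\otimes D^mg$ for all $m$.*

The proof applies with any $\alpha+m$ in place of $\alpha$.

**Step 1: a representation of $K$.** By (4.3), $K(s+r,t+r)$ is non-increasing in $r$. Lemma 4.3 gives $g=\int e^{-\lambda t}\nu(d\lambda)$. For $s<t$,
$$\int_{\mathbb R}f(s+r)g(t+r)\,dr\le\Pi_0(t-s)<\infty .$$
It follows that *$f$ is not the Laplace transform of a positive measure*, for otherwise the integral would diverge. By the time reversal of Lemma 4.3, $K(s+r,t+r)\to0$ as $r\to\infty$. Therefore
$$K(s,t)=\int_0^\infty f(s+r)g(t+r)\,dr=\int e^{-\lambda t}f^\lambda(s)\,\nu(d\lambda),\qquad f^\lambda(s)=\int_0^\infty f(s+r)e^{-\lambda r}dr .\tag{5.1}$$

Put $\hat f(\lambda)=\int e^{-\lambda s}f(s)ds$. As $r\to-\infty$, the kernel $\kappa_0(s+r,t+r)$ decreases to $\Pi_0(t-s)-\int e^{\lambda(s-t)}\hat f\,d\nu$. As in Lemma 4.4, this limit equals $\int e^{\lambda(s-t)}\nu'(d\lambda)$ with $\nu'\ge0$, and
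$$\hat f\,\nu+\nu'=\lambda^\alpha d\lambda .\tag{5.2}$$
In particular $\nu$ has no atoms.

**Step 2: $\nu$ has unbounded support and $Y_1^*=0$.** We have $K_1=DK$, so $Y_1-Y_1^*=f\otimes Dg$. Write $Y_1^*=f\otimes h$ with $h\ge0$. Then $Y_1=f\otimes(Dg+h)$ and $K_2=D^2K+f\otimes h$. Thus $f_2\propto f$, and $Y_2^*=f\otimes h_2$ with $h_2\ge0$.

Suppose that $h\ne0$. Then $Y_2=\tilde f\otimes h$ with $\tilde f\ge0$. The identity $Y_2-Y_2^*=-(\partial_s+\partial_t)K_2$ gives a constant $\gamma$ with
$$\tilde f=\gamma f-f',\qquad(\gamma-D)h=D^2g+h_2 .\tag{5.3}$$
By Lemma 4.3, $h$ and $h_2$ are Laplace transforms of positive measures. By (5.3), these measures and $\nu$ are carried by $[0,\gamma]$. So it suffices to exclude that $\mu=\sup\operatorname{supp}\nu$ is finite.

Assume that $\mu<\infty$. By (5.1), $D^jK(s,t)/g(t)\to\mu^jf^\mu(s)$ as $t\to-\infty$.

Suppose first that $h=0$. Apply the time reversal of Lemma 4.2(b) with $m=0$ and $y=0$. It shows that the increments in $s$ of $Z_0/f$ are $O(g(t))$ as $t\to-\infty$. But $Z_0=tK_1+O(g(t))$, so $f^\mu/f$ is constant on $\{f>0\}$. Since $(f^\mu)'=\mu f^\mu-f$, the continuous function $f^\mu$ is an exponential on that set. Hence the set is $\mathbb R$ and $f$ is an exponential, contrary to Step 1.

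So $h\ne0$. The time reversal of Lemma 4.2(a) gives $|t|DK_1\le Ch(t)$, hence $g=o(h)$ as $t\to-\infty$. If $h_2\neq0$, it also gives $|t|DK_2\le Ch_2\le C\gamma h$. This contradicts $DK_2\ge f\otimes Dh$. Thus $h_2=0$ and $Y_2^*=0$.

Also $\tilde f\ne0$, because $f$ is not an exponential. So Step 1 applies to $K_2$, and the measure of $h$ has no atoms. By (5.3) it equals $\lambda^2\nu/(\gamma-\lambda)$, and $g=o(h)$ forces $\gamma=\mu$.

We have shown that $K_2$ is in the same situation as $K$, with the same $\mu$ and with $(\mu-\partial_s)f$ in place of $f$. Iterating, $(\mu-\partial_s)^qf\ge0$ for all $q$. Then $e^{-\mu s}f$ is completely monotone, contrary to Step 1. This proves the claim, and the last assertion of the proposition follows by induction.

**Step 3: identification.** If $\nu'\ne0$, then $\kappa_0(s,0)\ge ce^{\lambda_1s}$ for $s<-1$ and some $\lambda_1$. From $g\preceq\kappa_0(s,\cdot)$ we get
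$$g(s+1)/g(0)\le\kappa_0(s,s+1)/\kappa_0(s,0)\le Ce^{-\lambda_1s}.$$
This contradicts Step 2. So $\nu'=0$. By (5.2), $\hat f$ is finite on $(0,\infty)$, and $\nu=\lambda^\alpha V\,d\lambda$ with $V=1/\hat f$.

The kernels $K_m=\int\lambda^{\alpha+m}e^{-\lambda t}f^\lambda(s)V(\lambda)d\lambda$ are totally positive. Put $t=m/\lambda_i$ and let $m\to\infty$. The normalized integrals concentrate at $\lambda_i$, so $f^{\lambda_1},\dots,f^{\lambda_q}$ is a weak Chebyshev system. The Laplace transforms of its span are
$$\hat f(z)\,p(z)\Big/\prod_i(1-z/\lambda_i),\qquad\deg p<q .$$
Let all $\lambda_i\to\infty$. Lemma A.1 gives $V\in\mathcal{LP}$, and $V>0$ on $(0,\infty)$. ∎

**Lemma 5.2.** *If $Y_0\neq0$ and $Y_0^*\ne0$, then $Y_m\neq0$ and $Y_m^*\neq0$ for all $m$.*

*Proof.* Let $m\ge1$ be the first exception, say $Y_m^*=0$. We have $DK_{m-1}=K_m-Y_{m-1}^*$, and $K_{m-1}\ge0$ vanishes as $t\to\infty$. Since $Y^*_{m-1}\neq0$, this excludes $K_m=0$.

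So $K_m$ has the form (P), or the form (B) with $\mu>0$. In the latter case $K_m(s,\cdot)\preceq g_m$ with $s\to\infty$ gives $g_m(t)\ge ce^{-\mu t}$ for $t\to-\infty$. In both cases $g_m\to\infty$ and $K_m(s,t)=o(g_m(t))$ as $t\to-\infty$. Then $DK_{m-1}\to-\infty$ for suitable $s$, which contradicts $K_{m-1}\ge0$. ∎

## 6 The tacnode case

It remains to treat the case in which all $Y_m$ and $Y_m^*$ are non-zero. Normalize inductively so that $Y_m=f_{m+1}\otimes g_m$ and $Y_m^*=f_m\otimes g_{m+1}$.

### 6.1 The recurrence

Both $Y_{m+1}+\partial_sY_m^*$ and $Y_{m+1}^*+DY_m$ equal $K_{m+2}-\partial_sDK_m$. Separating variables gives constants $c_m$ with
$$f_m'=c_mf_{m+1}-f_{m+2},\qquad Dg_m=c_mg_{m+1}-g_{m+2}.\tag{6.1}$$
So all these functions are smooth. By (4.4), $f_m\to0$ at $-\infty$, and $f_{m+1}$ is integrable there. Integration of (6.1) shows that $c_m>0$.

Take $s=0$ in Lemma 4.2(a) and use $\kappa_m(0,t)\le Cg_m(t)$ for large $t$. This gives $t\kappa_{m+1}(0,t)\le Cg_m(t)$. By (4.4) and symmetry,
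$$g_{m+1}=o(g_m)\ \text{ at }+\infty,\qquad f_{m+1}=o(f_m)\ \text{ at }-\infty .\tag{6.2}$$
In particular the $f_m$ are linearly independent.

**Lemma 6.1.** *For $s_0<\dots<s_q$ we have $\det[f_{m+j}(s_i)]_{i,j=0}^q\ge0$.*

*Proof.* Let $\mathcal F_m^q$ be the span of $L_{n-q+1},\dots,L_n$ with parameter $\alpha+m$. We show by induction on $q$ that, for every $m$, the functions $f_m,\dots,f_{m+q-1}$ are pointwise limits of elements of $\mathcal F_m^q$. The case $q=1$ is Proposition 4.1.

Assume the claim for $q$. Choose $h\in\mathcal F_{m+1}^q$ which vanishes at $q-1$ fixed points and converges to $f_{m+q}$ plus a combination of $f_{m+1},\dots,f_{m+q-1}$. For large $n$ we have $h\notin\mathcal F^q_m$, so $n>q$. The transform $\check h^+$ vanishes at $a_1,\dots,a_{n-q}$. By (Z), these zeros are simple, there are no others, and the coefficients of $h$ alternate. By (3.4), modulo $\mathcal F_m^q$:

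- $h$ is a combination of $L_1,\dots,L_{n-q}$ with coefficients of one sign;
- $\xi h$ is a combination of the $R_j$ with coefficients of one sign.

Fix $q$ points at which the determinant of $f_m,\dots,f_{m+q-1}$ is non-zero. Let $\flat$ denote subtraction of the interpolant from $\mathcal F_m^q$ at these points. By Lemma 3.1 and Sylvester's determinant identity, the functions $L_i^\flat$, $i\le n-q$, have a common sign pattern, and so do the $R_j^\flat$. Their absolute values retain the order $\preceq$. Hence
$$|h^\flat|\preceq|L_{n-q}^\flat|\preceq|(\xi h)^\flat| .$$
Since $\xi\to1$, the outer terms have the same non-zero limit. So a multiple of $L_{n-q}^\flat\in\mathcal F_m^{q+1}$ converges to $f_{m+q}$ plus a combination of $f_m,\dots,f_{m+q-1}$. This completes the induction.

By Lemma 3.1 the determinants in the statement have a constant sign. It is positive by (6.2), as one sees by taking $s_0\ll\dots\ll s_q\ll0$. ∎

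**Lemma 6.2.** *There are $k\ge0$ and $\varepsilon>0$ such that the functions $u_m=f_m^{(k)}$ satisfy the conclusion of Lemma 6.1 and have finite Laplace transforms $\hat u_m(\lambda)=\int e^{-\lambda s}u_m(s)ds$ for $-\varepsilon<\lambda<0$. Moreover, $K_m(s+r,t+r)\to0$ locally uniformly as $r\to\pm\infty$.*

*Proof.* We first show that the $f_m$ grow at most polynomially if they are all non-decreasing. In that case $f_{m+2}\le c_mf_{m+1}$. Fix $t$ with $g_0(t)>0$. The ratio $K_1(s,t)/f_1(s)$ decreases in $s$. Its limit is at least $g_0(t)$, for otherwise $\partial_sK_0=K_1-f_1g_0$ would make $K_0$ negative. So $f_2\lesssim f_1\lesssim K_1$. Lemma 4.2(a) now gives $s\partial_sK_1\le CK_1$, which proves the claim.

Let $u_m=f_m^{(k)}$ satisfy the conclusion of Lemma 6.1, starting with $k=0$. These functions satisfy (6.1), and $u_m\lesssim u_{m+1}$ at $+\infty$.

Suppose that $u_m'(s_0)<0$ for some $m$ and $s_0$. Since $u_{m+1}\preceq u_{m+2}$, equation (6.1) gives $-u_m'\gtrsim u_{m+2}\gtrsim u_m$ for large $s$. So $u_m,u_{m+1},u_{m+2}$ have an exponential moment. The recurrence transfers this moment to higher indices, and $u_j\lesssim u_{j+1}$ transfers it to lower ones.

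Otherwise all $u_m$, and hence all $f_m$, are non-decreasing. Then $u_{m+2}/u_{m+1}$ increases to a limit at most $c_m$. The limit equals $c_m$, since otherwise $u_m$ would grow exponentially. Take the determinant of $u_{m+1},\dots,u_{m+q+1}$, divide its last row by $u_{m+1}$, and send the last point to infinity. That row becomes $(1,c_m,c_mc_{m+1},\dots)$. Column operations with (6.1) show that the determinant of $u_m',\dots,u'_{m+q-1}$ is non-negative. So we may increase $k$ by one. This procedure stops, because a non-constant absolutely monotone function grows exponentially.

Finally, by (4.3) and (6.2), $K_m(s+r,t+r)$ is non-increasing for large $r$, locally uniformly in $s,t$. If its limit were positive, $f_m$ would grow exponentially by the time reversal of Lemma 4.3. We have just excluded this. The case $r\to-\infty$ is symmetric. ∎

It follows from (4.3) that
$$K_m(s,t)=\int_0^\infty(Y_m-Y_m^*)(s+r,t+r)\,dr=\int_0^\infty(Y_m^*-Y_m)(s-r,t-r)\,dr .\tag{6.3}$$

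### 6.2 The Laplace transforms

Let $v_m=D^lg_m$ be the starred counterpart of $u_m$, and put $\hat v_m(\lambda)=\int e^{\lambda t}v_m(t)dt$. Write $x=-\lambda$. Apply $\partial_s^kD^l$ to the difference of the two expressions in (6.3) and take Laplace transforms. This gives $\hat u_{m+1}\hat v_m=\hat u_m\hat v_{m+1}$. So, by (6.1),
$$\rho_m(x):=\frac{\hat u_{m+1}}{\hat u_m}=\frac{\hat v_{m+1}}{\hat v_m}\quad\text{satisfies}\quad\rho_{m+1}=c_m+\frac x{\rho_m}.\tag{6.4}$$

**Step 1: $1/\rho_m$ is a Stieltjes function.** By Lemma 6.2 and the total positivity of $e^{xs}$, the functions $\hat u_m,\hat u_{m+1},\dots$ have non-negative determinants in $x$. Dividing by $\hat u_m$ and using (6.4), the same holds for
$$1,\ \rho_m,\ x,\ x\rho_m,\ \dots,\ x^{q-1},\ x^{q-1}\rho_m .$$
When the $2q$ points merge in pairs, this determinant becomes a positive multiple of the Löwner determinant of $\rho_m$. By Löwner's theorem $\rho_m$ is a Pick function. So is $x/\rho_m=\rho_{m+1}-c_m$. Hence $0\le\arg\rho_m\le\arg x$ in the upper half-plane, and $\rho_m$ is a complete Bernstein function.

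**Step 2: the functions $P_m$.** Fix $x\in(0,\varepsilon)$. Each $\hat u_m$ is log-convex, and $(-\log\rho_j)''\ge(\rho_j'/\rho_j)^2$. Since $\log\hat u_0=\log\hat u_m-\sum_{j<m}\log\rho_j$, the sequence $\rho_j'/\rho_j$ is square summable. By (6.4),
$$\frac{\rho'_{j+1}}{\rho_{j+1}}=\frac{1-x\rho_j'/\rho_j}{\rho_j\rho_{j+1}},\qquad\frac{c_j}{\rho_{j+1}}=1-\frac x{\rho_j\rho_{j+1}} .$$
Therefore $\beta_j=1/(c_jc_{j+1})$ is square summable. Put $d_m=\sum_{j<m}\beta_j$ and $C_m=c_0\cdots c_{m-1}$. Then $d_m=o(m)$, while $C_mC_{m-1}=c_0/\prod_{j\le m-2}\beta_j$ grows faster than any exponential.

Define polynomials $\pi^N_m$ by $\pi^N_N=\pi^N_{N+1}=1$ and
$$\pi_m=\pi_{m+1}-\lambda\beta_m\pi_{m+2}.\tag{6.5}$$
This is the recurrence for characteristic polynomials of Jacobi matrices with zero diagonal. The zeros $\lambda_i$ of $\pi_m^N$ are positive, and they satisfy
$$\sum\lambda_i^{-1}=d_N-d_m,\qquad\sum\lambda_i^{-2}\le3\sum_{j\ge m}\beta_j^2 .$$
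So, along a subsequence, $e^{\lambda d_N}\pi_m^N$ converges to a solution $\pi_m\in\mathcal{LP}$ of (6.5) with only positive zeros. Moreover
$$e^{-\lambda d_m}\pi_m(\lambda)\to1\quad\text{locally uniformly as }m\to\infty .\tag{6.6}$$
By (6.5), $\pi_{m+1}/\pi_m$ is a Stieltjes function of $x$ whose continued fraction does not terminate. Hence each $\pi_m$ has infinitely many zeros. Also all $\pi_m$ have the same Gaussian factor, which is trivial by (6.6).

Put $P_m=\pi_m/C_m$. Then $\lambda^mP_m$ solves the same recurrence as $\hat u_m$, namely
$$\lambda X_m=c_mX_{m+1}-X_{m+2}.\tag{6.7}$$

**Step 3: the functions $U$ and $V$.** The expression $1/V_0:=P_m\hat u_{m+1}-\lambda P_{m+1}\hat u_m$ is positive on $(-\varepsilon,0)$ and independent of $m$. Taking $m=0$ shows that it has a finite positive limit at $0$. The ratio of its second term to its first is $O(\beta_{m-1})$. Hence
$$e^{\lambda d_m}\hat u_{m+1}(\lambda)/C_m\to1/V_0(\lambda).\tag{6.8}$$
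The span of $u_m,\dots,u_{m+q-1}$ is a weak Chebyshev space, and it contains $u_{m-j}^{(j)}$ for $j<q$. After a shift by $d_m$ and normalization, the transforms of these functions converge to $\lambda^j/V_0$. Lemma A.1 gives $V_0\in\mathcal{LP}$. Define $U_0\in\mathcal{LP}$ from the $\hat v_m$ in the same way, and put $V=\lambda^kV_0$ and $U=\lambda^lU_0$.

Now $Q_m:=V_0\hat u_m=U_0\hat v_m$ satisfies $P_mQ_{m+1}-\lambda P_{m+1}Q_m=1$. The function $G_m:=P_mQ_m=1/(\rho_m+xP_{m+1}/P_m)$ is a Stieltjes function of $x$. Thus
$$\hat u_m=\frac{G_m}{P_mV_0},\qquad G_m(\lambda)=\gamma_m+\int\frac{w_m(d\ell)}{\ell-\lambda}.\tag{6.9}$$
There is no atom at $0$, because $\lambda\hat u_m\to0$ as $\lambda\to0$. For $m\ge1$ we have $G_m(0)=1/c_{m-1}$.

The difference $G_{m+1}/P_{m+1}^2-\lambda G_m/P_m^2=1/(P_mP_{m+1})$ is meromorphic. So there is a measure $w$ on $(0,\infty)$ such that, on each $(0,\Lambda]$,
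$$w_m=\ell^mP_m^2\,w\quad\text{for all large }m .\tag{6.10}$$

The measure $w$ has unbounded support. Otherwise, by (6.7), all $Q_m$ would be analytic on a half-line $(\mu,\infty)$. There $G_m$ would be strictly monotone or a non-zero constant, and yet it would vanish at infinitely many zeros of $P_m$.

### 6.3 Identification of the weight

**Proposition 6.3.** *We have $U,V\in\mathcal{LP}_-$ and $w=\lambda^\alpha UV\,d\lambda$.*

*Proof.* Let $I$ denote integration in $s$ from $-\infty$, and put $e_\ell(s)=e^{\ell s}1_{s<0}$. Fix $j\ge l$ and define
$$H_m(s)=C_m(I^{m-j}f_m)(s-d_m),\qquad\omega_m(dt)=C_m^{-1}g_{m+1}(t-d_m)\,dt .$$
By the starred form of (6.8), there is a $t_1$ with $\omega_m([t_1,\infty))\gtrsim1$. By (4.4), $f_m(s)\int_t^\infty g_{m+1}\le\Pi_m(t-s)$. Applying $I^{m-j}$ gives
$$H_m(s)\le C\,\Pi_j(t_1-s),\qquad s<t_1,\tag{6.11}$$
uniformly for large $m$. Note that $H_m(s)=C_m(I^Nu_m)(s-d_m)$ with $N=m-j+k$, and that $I^Ne_\ell(s)=\ell^{-N}e^{\ell s}$ for $s<0$.

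**Step 1: no positive zeros.** Suppose that $V_0(\lambda_0)=0$ with $\lambda_0>0$. By (6.9) and Schoenberg's theorem, $u_m$ is the convolution of $e_{\lambda_0}$ with a positive measure. By (6.8), this measure has mass $\gtrsim C_{m-1}$ within a bounded distance of $d_m$. So for fixed very negative $s$,
$$H_m(s)\gtrsim C_mC_{m-1}\lambda_0^{-m}e^{-2\lambda_0d_m}\to\infty .$$
This contradicts (6.11). Thus $V\in\mathcal{LP}_-$, and by symmetry $U\in\mathcal{LP}_-$.

**Step 2: the limit of $H_m$.** Let $\chi_m$ be the log-concave function with transform $1/(P_mV_0)$ near $0$. By (6.9),
$$u_m=\gamma_m\chi_m+\int\chi_m*e_\ell\ w_m(d\ell).$$
Fix $\Lambda$. By (6.6), the probability measures proportional to $e^{-\ell s}\chi_m(s+d_m)ds$ are tight, uniformly in $\ell\in[0,\Lambda]$. For $s>0$, the ratio $I^Ne_\ell(s)/(\ell^{-N}e^{\ell s})$ is the probability that a Poisson variable of mean $\ell s$ is less than $N$. Therefore
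$$I^N(\chi_m*e_\ell)(s-d_m)=(1+o(1))\frac{\ell^{-N}e^{\ell(s-d_m)}}{P_m(\ell)V_0(\ell)},\tag{6.12}$$
uniformly for $\ell\le\Lambda$ and $s$ bounded above. By (6.6) and (6.10), the part $\ell\le\Lambda$ of $H_m(s)$ converges to $\int_0^\Lambda\ell^je^{\ell s}w(d\ell)/V(\ell)$.

Convolution with a log-concave function preserves $\preceq$. So the remaining part of $H_m$, including the term with $\gamma_m$, is $\succeq$ the function (6.12) with $\ell=\Lambda$. For $s<s_1<t_1$ it is therefore at most $(1+o(1))H_m(s_1)e^{\Lambda(s-s_1)}$. Letting $\Lambda\to\infty$, we obtain
$$H_m(s)\to H(s):=\int\ell^je^{\ell s}\frac{w(d\ell)}{V(\ell)}\quad(s<t_1),\qquad\liminf H_m(s)\ge H(s)\quad(s\in\mathbb R).\tag{6.13}$$

**Step 3: the limit of $\omega_m$.** The function $G_m/G_m(0)$ is the transform of a probability law whose $i$th absolute moment is $i!\,c_{m-1}\int\ell^{-i-1}w_m(d\ell)$. The part $\ell>\Lambda$ contributes at most $i!\Lambda^{-i}$. By (6.10), the part $\ell\le\Lambda$ is $O(\Lambda^me^{2\Lambda d_m}/(C_mC_{m-1}))$, which tends to $0$. So these moments tend to $0$ for $i\ge1$.

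By the starred form of (6.9), the measures $C_m^{-1}v_{m+1}(t-d_m)dt$ converge with all moments to the measure with transform $1/U_0$. Integrate $l$ times from $+\infty$. We find that $\omega_m$ converges vaguely to a measure $\omega$, and
$$\int e^{\lambda t}\omega(dt)=1/U(\lambda)\quad(\lambda>0),\qquad\omega_m((-R,\infty))=O(R^l)\quad(R\ge1).$$

**Step 4: conclusion.** Apply $I^{m-j}$ to the second expression in (6.3) and shift both times by $-d_m$. The term with $Y_m^*$ becomes
$$\int_{r<t}H_m(s-t+r)\,\omega_m(dr).$$
The term with $Y_m$ has the same form, with $j+1$ in place of $j$, neighbouring indices, and an extra factor $C_{m-1}/C_{m+1}=\beta_{m-1}\to0$. Since $j\ge l$ and $\alpha>-1$, the bound (6.11) and Step 3 control the tails. For $s<\min(t,t_1)$ and all $t$ which are not atoms of $\omega$, we get
$$I^{m-j}K_m(s-d_m,t-d_m)\to\int\ell^je^{\ell(s-t)}\theta_t(\ell)\frac{w(d\ell)}{V(\ell)},\qquad\theta_t(\ell)=\int_{r<t}e^{\ell r}\omega(dr).$$
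The left-hand side is at most $\Pi_j(t-s)$ for every $j\ge l$. Bernstein's theorem gives $\theta_tw/V\le\ell^\alpha d\ell$. As $t\to\infty$ we have $\theta_t\uparrow1/U$, so
$$w':=\ell^\alpha d\ell-w/(UV)\ge0 .$$

Suppose that $w'\ne0$, and take $j=l$. For fixed $s<t_1$, some $\lambda_1$ and large $t$,
$$\liminf I^{m-l}\kappa_m(s-d_m,t-d_m)\ge\int\ell^le^{\ell(s-t)}w'(d\ell)\ge ce^{-\lambda_1t}.$$
The relation $f_m\preceq\kappa_m(\cdot,t)$ is preserved by $I$. Compare the points $s$ and $t-1$, using $I^{m-l}\kappa_m\le\Pi_l$ and (6.13). This gives $H(t-1)\le Ce^{\lambda_1t}$. That is impossible, because $w$ has unbounded support. ∎

*Proof of Theorem 2.4.* If $Y_0=Y_0^*=0$, use Lemma 4.4. If exactly one of them vanishes, use Proposition 5.1.

Otherwise Lemma 5.2 places us in the present section. By (6.10) and Proposition 6.3, on each $(0,\Lambda)$ and for large $m$, the function $Q_m$ has continuous boundary values with jump $2\pi i\lambda^mP_mw$. The recurrence (6.7) extends this to all $m$. With (6.9), we obtain an orthogonal pair. By (6.1), all derivatives of $u_j$ and $v_j$ have convergent Laplace transforms, so the inversion integrals converge absolutely. Finally, (6.3) with $m=0$ is the formula in (T). ∎

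## 7 Wanderers and the Riemann–Hilbert problem

### 7.1 Proof of Theorem 2.5

In case (P) take $f_m=f$ and $g_m=D^mg$, so that $Y_m=f_{m+1}\otimes g_m$ in both cases. Let $-y_0$ be the largest zero of $V$, of multiplicity $q$. For $m\ge1$, Schoenberg's theorem and, in case (T), formula (6.9) show that $f_m$ is the convolution of $s^{q-1}e^{-y_0s}1_{s>0}$ with a positive measure whose transform is finite at $-y_0$. Hence
$$f_m(s)\sim A_ms^{q-1}e^{-y_0s},\qquad s\to\infty,\quad A_m>0 .$$

Suppose that $y_0<\mathfrak b$, and apply Lemma 4.2(b) with $y\in(y_0,\mathfrak b)$. The increments in $t$ of $Z_m^*/g_{m+1}$ are $O(f_{m+1}(s))$. On the other hand, $Z_m^*=-sK_{m+1}+O(f_{m+1}(s))$. So for $m\ge2$ and $t$ in a right half-line, the monotone limit of $K_m(s,t)/f_m(s)$ equals $\theta_mg_m(t)$ with a constant $\theta_m$.

Integrate $K_{m+1}=\partial_sK_m+f_{m+1}\otimes g_m$ over $s\in[R,R+1]$ and let $R\to\infty$. We get
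$$\theta_{m+1}A_{m+1}\,g_{m+1}=(A_{m+1}-y_0\theta_mA_m)\,g_m .$$
The functions $g_m$ and $g_{m+1}$ are linearly independent on every right half-line. Thus $\theta_{m+1}=0$ and $\theta_m\ne0$ for all $m\ge2$, a contradiction. The statement for $U$ follows by time reversal. ∎

### 7.2 Proof of Theorem 2.6

Suppose that $UV$ has a Gaussian factor. Then $P_0^2w$ and its derivative have Gaussian decay. The boundary values of $G_0$ are $\gamma_0-C/\lambda+o(1/\lambda)$ as $\lambda\to+\infty$, with $C>0$. So they cannot vanish at infinitely many zeros of $P_0$. This proves the first assertion.

**Step 1: a differential equation.** Let $UV$ be a polynomial, and put $\tilde w=x^\alpha UV$. The jump of $M$ follows from Definition 2.3. The matrix $\Psi=M\tilde w^{\sigma_3/2}$ has constant jumps, so
$$B=\Psi'\Psi^{-1}=M'M^{-1}+\frac{\tilde w'}{2\tilde w}M\sigma_3M^{-1}$$
is single-valued. Near $0$, each $Q_j$ is the sum of an analytic function and $\lambda^jP_j$ times a constant multiple of $\tilde w$ or of $\tilde w\log x$. So $B$ is meromorphic with finitely many poles.

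Its entries are expressions in $G_0$, $G_1$, $P_0Q_1=\rho_0G_0$ and the logarithmic derivatives of the $G_j$, the $P_j$ and $\tilde w$. For example,
$$B_{12}=G_0'-2G_0P_0'/P_0-G_0\tilde w'/\tilde w .$$
For large $|\lambda|$ these expressions are $O(|\lambda|^N|\operatorname{Im}\lambda|^{-N})$ with some $N$, so $B$ is rational. On the negative axis $G_0,G_1,\rho_0G_0$ are bounded and $P_j'/P_j=o(\lambda)$. Hence $B_{11},B_{12}=O(1)$ and $B_{21}=O(\lambda)$. Also $B_{12}\not\equiv0$, since $Q_0/(P_0\tilde w)$ has poles at the zeros of $P_0$.

The first row of $\Psi$, divided by $\sqrt{B_{12}}$, therefore solves an equation $y''=q(x)y$ with rational $q(x)=c^2x+O(1)$. We have $c^2\ge0$, because $P_0$ does not oscillate for $x>0$.

**Step 2: $c\ne0$.** If $c=0$, the equation gives $\log\hat u_0(-x)=s_*x+O(\sqrt x)$ for some $s_*$. Then $u_0$ vanishes on $[s_*,\infty)$.

By Lemma 2.2, for every $\varepsilon>0$ the $j$th $s$-derivatives of $K$ and $\partial_tK$ are locally $O(\varepsilon^jj!^2)$. Use $(\partial_s+\partial_t)K=f_0\otimes g_1-f_1\otimes g_0$ at two values of $t$. It shows that $f_0$, and hence $u_0$, obeys the same bounds. Taylor's formula at $s_*$ gives $u_0(s)=O(e^{-R/(s_*-s)})$ as $s\uparrow s_*$, for every $R$. Then $\hat u_0(-x)=O(e^{s_*x-R\sqrt x})$ for every $R$, a contradiction.

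**Step 3: asymptotics and uniqueness.** Take $c>0$. By the theory of irregular singular points [Wa], the equation has solutions asymptotic to $x^{-1/4}e^{\pm\theta}$, where $\theta=\frac23cx^{3/2}+\sigma x^{1/2}$ with real $\sigma$. A Laplace transform of a positive function is at least $e^{-Cx}$. So $Q_0$ is dominant for $x>0$, and $P_0=G_0/Q_0$ is recessive. The asymptotics of the recessive solution hold throughout $|\arg x|<\pi$. There $Q_0=G_0/P_0$ is at most a power of $x$ times $|e^{\theta}|$. This excludes the other exponential wherever that one is dominant, and (2.1) follows.

Let $M$ and $\tilde M$ have the same $\alpha,U,V,c,\sigma$. Then $\tilde MM^{-1}$ is entire, and it has finite order by the differential equations. By (2.1) it is $O(|\lambda|^{1/2})$ outside any sector around the positive axis. By the Phragmén–Lindelöf principle it is a constant matrix of determinant one. Such a matrix does not change $f_1\otimes g_0-f_0\otimes g_1$. ∎

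*Proof of Corollary 2.7.* By Theorem 2.5, $U$ and $V$ have no zeros. In case (P) we get $V=Ce^{-\gamma\lambda^2+\beta\lambda}$, and $\gamma>0$ because $g$ is finite on $\mathbb R$. A shift and a dilation give $V=e^{-\lambda^2/2}$. In case (T), Theorem 2.6 allows the normalization $U=1/V=e^{\tau\lambda}$. A shift gives $\tau=0$ and a dilation gives $c=1$. Integration over $r$ yields the double integral. ∎

## Appendix A. Auxiliary results

We use the following classical theorems.

1. (Bernstein, Widder [Wi].) A completely monotone function is the Laplace transform of a positive measure on $[0,\infty)$. A continuous function on an interval with positive semidefinite Hankel matrices is the two-sided Laplace transform of a positive measure.
2. (Schoenberg [Ka].) If $V\in\mathcal{LP}$ is positive on an open interval, then $1/V$ is there the two-sided Laplace transform of a point mass or of a log-concave function.
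3. (Pólya–Schur [Le, Ch. VIII].) If $V$ is a real power series with $V(0)\ne0$ and all polynomials $V(\partial_x)x^q$ have only real zeros, then $V\in\mathcal{LP}$.
4. (Löwner [Do].) A $C^1$ function on an interval with positive semidefinite matrices of divided differences extends to a Pick function.
5. ([SSV, Chs. 6–7].) A Stieltjes function is one of the form $\gamma+\int_{[0,\infty)}w(d\ell)/(\ell+x)$ with $\gamma,w\ge0$. The complete Bernstein functions are the Pick functions which are analytic and non-negative on $(0,\infty)$. A non-zero $\rho$ is complete Bernstein if and only if $1/\rho$ is Stieltjes, and if and only if $\rho/x$ is Stieltjes.

A $q$-dimensional space of continuous functions is *weak Chebyshev* if the determinants of a basis at $q$ increasing points have a constant weak sign.

**Lemma A.1.** *Let $G$ be real analytic and non-zero near $z_0\in\mathbb R$. Suppose that for every $q$ there is a sequence of $q$-dimensional weak Chebyshev spaces on $\mathbb R$, with bases whose Laplace transforms converge to $G,zG,\dots,z^{q-1}G$ in a complex neighbourhood of $z_0$. Then $1/G\in\mathcal{LP}$.*

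*Proof.* After multiplication by $e^{-z_0s}$ we may take $z_0=0$. After convolution with narrow Gaussians the spaces are Chebyshev spaces. The conditions $A(-\partial_z)(z^jG)(0)=0$, $j<q$, form a non-singular triangular system for a monic polynomial $A$ of degree $q$. Its solution satisfies $A(-x)\propto(1/G)(\partial_x)x^q$.

So $A$ is a limit of monic polynomials of degree $q$ which are orthogonal to the given spaces. A polynomial orthogonal to a $q$-dimensional Chebyshev space has at least $q$ sign changes. Hence $A$ has only real zeros, and the Pólya–Schur theorem applies. ∎

*Proof of Lemma 2.2.* The kernels (1.2) are entire in $x,y$. They satisfy $\partial_t\mathcal K=\mathcal L_y\mathcal K$ and $-\partial_s\mathcal K=\mathcal L_x\mathcal K$, where $\mathcal L_y=y\partial_y^2+(\alpha+1)\partial_y$.

Multiply by a cutoff which equals $1$ on $[-R,R]\times[0,R]$ and apply Duhamel's formula with (1.1). After an integration by parts, the source term is bounded in terms of the kernel on the support of the cutoff. For $z\ge R$ and complex $|y|\le R/16$, the function $p_t(z,y)$ and its derivatives stay bounded as $t\downarrow0$. So local bounds for real $x,y$ imply local bounds for complex $x,y$.

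By Cauchy's estimates and the two equations, all derivatives converge. The limit is therefore entire in $x,y$ and satisfies the same equations. These determine its Taylor coefficients at $x=y=0$, which gives the formula. ∎
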